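# A short proof of the growth theorem for the Callegaro–Roberts fragmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Callegaro and Roberts found the almost sure growth rate along paths for a fragmentation of rectangles with shape-dependent splitting rates. We give a short, self-contained proof. It uses one change of measure, conservation of area, and one explicit perturbation of paths. It also covers the critical case, which their preprint leaves open: a single rate function gives the upper bound for every closed set and the lower bound for every open set. This function differs from that of the preprint only on critical paths, and we show that the change is necessary.

## 1. Introduction

### The model

Write $|z|=|z_1|+|z_2|$ and $\mathbf 1=(1,1)$. For $z=(x,y)\in[0,\infty)^2$ put
$$r_1(z)=1\vee\Big(\frac{2y}{x}-1\Big),\qquad r_2(z)=1\vee\Big(\frac{2x}{y}-1\Big),\qquad \rho(z)=\frac{r_1(z)+r_2(z)}2=\frac xy\vee\frac yx,$$
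where $0/0=1$ and $a/0=\infty$ for $a>0$. These functions are invariant under $z\mapsto\lambda z$ for $\lambda>0$, and are continuous on $(0,\infty)^2$. Let $\bar r_i(z)=r_i(z+\mathbf 1)$.

Start with one particle at the origin. For $i=1,2$, at rate $\bar r_i(z)/2$, a particle at $z$ is replaced by two particles at $z-(\log U)e_i$ and $z-\log(1-U)e_i$. Here $U$ is an independent uniform variable on $(0,1)$. A particle at $(x,y)$ represents a rectangle with sides $e^{-x}$ and $e^{-y}$, and these rectangles tile the unit square. Let $\mathcal N_t$ be the set of particles alive at time $t$, and let $Z_u(s)$ be the position of the ancestor of $u$ at time $s$.

Let $E$ be the set of non-decreasing càdlàg functions on $[0,1]$ that vanish at $0$. Extend them by constants outside $[0,1]$, and give $E$ the Lévy metric
$$d(f,g)=\inf\{\varepsilon>0: f(s-\varepsilon)-\varepsilon<g(s)<f(s+\varepsilon)+\varepsilon\ \text{ for all } s\}.$$
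On $E^2$ take the maximum over the two coordinates. The metric $d$ is at most the uniform distance. Convergence $g\to f$ is equivalent to weak convergence of the measures $dg$ to $df$ on $[0,1]$. It is also equivalent to $g(s)\to f(s)$ at $s=1$ and at all continuity points of $f$.

For $F\subset E^2$ put
$$Z_u^T(s)=Z_u(sT)/T,\qquad N_T(F)=\#\{u\in\mathcal N_T: Z_u^T\in F\}.$$

For $v\in[0,\infty)^2$ define
$$L(z,v)=\sum_{i}\Big[\frac{r_i(z)}2-\big(\sqrt{r_i(z)}-\sqrt{v_i}\big)^2\Big]=\sum_i\Big[2\sqrt{r_i(z)v_i}-\frac{r_i(z)}2-v_i\Big],$$
with $L=-\infty$ if $\rho(z)=\infty$. Since $2\sqrt{rv}\le r/4+4v$, we have
$$L(z,v)\le 3|v|-\rho(z)/2. \tag{1}$$
For $f\in E^2$ with singular part $\hat f$, set
$$K_t(f)=\int_0^tL(f,f')\,ds-|\hat f(t)|,\qquad 
\mathcal K(f)=\begin{cases}K_1(f)&\text{if }K_t(f)\ge0\text{ for all }t\in[0,1],\\-\infty&\text{otherwise.}\end{cases}$$
In the notation of [CR], $\bar r_1=2R_X$, $r_1=2R_X^*$, $\rho=R^*$ and $K_t(f)=\tilde K(f,0,t)$.

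**Theorem 1.** *For every closed $F\subset E^2$ and every open $G\subset E^2$, almost surely,*
$$\limsup_{T\to\infty}\frac1T\log N_T(F)\le\sup_F\mathcal K,\qquad \liminf_{T\to\infty}\frac1T\log N_T(G)\ge\sup_G\mathcal K .$$

### Previous work

The model and the growth theorem are due to Callegaro and Roberts [CR, Theorem 1.1]. Theirs is the only proof I know of, and the journal version of their paper has 104 pages. All comparisons below are with the March 2021 preprint; I have not been able to check the wording of the journal version. Results of the same type for other models appear in [HR1], [BBHHR] and [CMMT]. None of these results is used here.

Call $f$ *critical* if $\mathcal K(f)\ge0$, but $t\mapsto K_t(f)$ either vanishes somewhere in $(0,1]$ or fails to have a positive derivative at $0$. The rate function $K_{\rm CR}$ of [CR] equals $0$ on critical paths and equals $\mathcal K$ elsewhere. Their theorem states the two bounds above with $K_{\rm CR}$ in place of $\mathcal K$, for sets on which $\sup K_{\rm CR}\neq0$. The statements compare as follows.

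* **Lower bound.** Since $K_{\rm CR}\le\mathcal K$, Theorem 1 contains their lower bound. We also show that no open set has $\sup K_{\rm CR}=0$, which answers a question in [CR, §1.3].
* **Upper bound.** Theorem 1 gives their upper bound unless $F$ contains a critical path $f$ with $K_1(f)>\sup_FK_{\rm CR}$. In that case the bound as printed can be false. Section 6 gives a counterexample and shows that replacing $K_{\rm CR}$ by $\mathcal K$ is forced.

### What is simpler

The proof in [CR] confines all particles to a cone and couples the spine with two compound Poisson processes. It also needs a many-to-two computation, sixth-moment estimates near the origin, a case analysis of the feasible initial slopes, quantitative discretisation bounds, and semicontinuity of $\tilde K$. We replace these with three observations.

1. An exponential weight can be chosen to equal the area near time $0$. The singularity of the rates at the origin then drops out of the upper bound.
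2. A state-dependent weight gives the spine exactly any prescribed drift. Conservation of area bounds the relevant numbers of descendants deterministically, so the lower bound needs only a first-moment computation.
3. One explicit perturbation, formula (7), turns any path with $\mathcal K\ge0$ into a Lipschitz path that starts along the diagonal and has $K_t>0$ for $t>0$.

The third observation is the main new ingredient. The idea of starting along the diagonal comes from [CR]. Many-to-one formulas [HR2], the tagged fragment [Be], exponential tilting and covering by compactness [DZ], and growing a population block by block (in the spirit of [Bi]) are classical. Beyond textbook analysis and probability, everything we use is proved below.

## 2. Three tools

### Conservation of area

A particle at $z$ has area $e^{-|z|}$, and its descendants share this area. Hence, at any given later time,
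$$\text{a particle at $z$ has at most $e^{\ell}$ descendants within distance $\ell$ of $z$.} \tag{2}$$

### A speed limit

**Lemma 2.** *The process does not explode. There is an almost surely finite random $C$ such that $|Z_u(t)|\le 900t+C$ for all $t\geq 0$ and $u\in\mathcal N_t$.*

*Proof.* Let $\mathcal GV(z)$ be the drift of $\sum_uV(Z_u)$ due to one particle at $z$. Since $\mathbb E\,U^{-\lambda}=1/(1-\lambda)$ for $\lambda<1$,
$$\mathcal Ge^{\lambda\cdot z}=e^{\lambda\cdot z}\sum_i\bar r_i(z)\Big(\frac1{1-\lambda_i}-\frac12\Big)\qquad(\lambda_1,\lambda_2<1).$$
Let $V=V_1+V_2+V_3$, where $V_1=e^{y/2-x}$, $V_2=e^{x/2-y}$ and $V_3=e^{(x+y)/6}$. For $x\le y$ we have $\bar r_2=1$ and $V_2\le V_3$, so
$$\mathcal GV=\tfrac32V_1+\tfrac32\bar r_1V_2+\tfrac7{10}(\bar r_1+1)V_3\le\tfrac32V_1+3\bar r_1V_3 .$$
If $y\le4x$, then $\bar r_1\le7$. If $y>4x$, then $\bar r_1V_3\le(1+2y)e^{5y/24}\le48e^{y/4}\le48V_1$. By symmetry, $\mathcal GV\le150V$ everywhere.

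By Dynkin's formula, $e^{-150t}\sum_{u\in\mathcal N_t}V(Z_u(t))$, stopped at the $k$th split, is a non-negative supermartingale started at $3$. As $V\ge1$, the $k$th split occurs by time $t$ with probability at most $3e^{150t}/k$. So there is no explosion. By Fatou's lemma the unstopped process is also a non-negative supermartingale, and hence is almost surely bounded. Now use $V(z)\ge e^{|z|/6}$. ∎

### A change of measure

Let $\theta_i(s,z)>0$, $i=1,2$, be Borel functions with $\theta_i$ and $1/\theta_i$ locally bounded. For a step path $\xi$ define
$$H_t(\xi)=\sum_i\Big[\int_0^t(\theta_i-1)\,d\xi_i(s)+\int_0^t\bar r_i(\xi(s))\Big(\frac1{\theta_i}-\frac12\Big)ds\Big],$$
where $\theta_i$ is evaluated at $(s,\xi(s-))$. Throughout, Stieltjes integrals include the right endpoint.

Under $\mathbb Q^\theta$, let $\xi$ be the Markov process whose $i$th coordinate jumps by $a>0$ with intensity $\bar r_i(\xi)e^{-\theta_ia}\,da\,ds$. Let $\zeta\le\infty$ be its explosion time.

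**Lemma 3.** *For every measurable functional $\Psi\ge0$ of paths on $[0,t]$,*
$$\mathbb E\sum_{u\in\mathcal N_t}e^{-H_t(Z_u)}\Psi(Z_u)=\mathbb Q^\theta[\Psi(\xi);\,t<\zeta]. \tag{3}$$
*The same holds from any starting time and position. The process $W_t=\sum_{u\in\mathcal N_t}e^{-H_t(Z_u)}$ is a supermartingale with $W_0=1$.*

*Proof.* A split in direction $i$ occurs at rate $\bar r_i/2$ and produces two children, each displaced by an $\mathrm{Exp}(1)$ amount. Consider a path $\xi$ with jumps of sizes $a_j$ in directions $i_j$ at times $t_j$, for $j=1,\dots,k$. The mean measure of the ancestral paths has density
$$\exp\Big(-\sum_i\int_0^t\frac{\bar r_i(\xi)}2\,ds\Big)\prod_{j}\bar r_{i_j}(\xi(t_j-))\,e^{-a_j}$$
at $\xi$, with respect to $\prod_j dt_j\,da_j$. Multiplying by $e^{-H_t(\xi)}$ gives
$$\exp\Big(-\sum_i\int_0^t\frac{\bar r_i(\xi)}{\theta_i}\,ds\Big)\prod_j\bar r_{i_j}(\xi(t_j-))\,e^{-\theta_{i_j}a_j},$$
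which is the density under $\mathbb Q^\theta$. This proves (3). The last claim follows from the case $\Psi=1$ and the branching property. ∎

When $\theta_1=\theta_2=2$, the weight $e^{-H_t(Z_u)}$ is the area of $u$. The link between $H$ and $L$ is the identity
$$\inf_{\theta>0}\Big[(\theta-1)v+r\Big(\frac1\theta-\frac12\Big)\Big]=2\sqrt{rv}-\frac r2-v. \tag{4}$$
The bracket is convex in $\theta$, with minimum at $\theta=\sqrt{r/v}\in(0,\infty]$.

## 3. The upper bound

**Lemma 4.** *Let $f\in E^2$ and let $b>\mathcal K(f)$ be real. There is an open set $O\ni f$ such that, almost surely, $N_T(O)\le\lceil T\rceil^2e^{bT}$ for all large $T$.*

*Proof.* Fix $t\in(0,1]$ and a continuous $\theta:[0,1]\to(0,\infty)^2$, both to be chosen. For each integer $n$, use Lemma 3 on $[0,n]$ with the function $\theta(\cdot/n)$. By the maximal inequality and Borel–Cantelli, almost surely the corresponding supermartingale stays below $n^2$ for all large $n$.

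Let $n=\lceil T\rceil$. If $u\in\mathcal N_T$ and $Z_u^T=g$, then $H_{tT}(Z_u)=T\Phi_T(g)$, where
$$\Phi_T(g)=\sum_i\Big[\int_0^t\big(\theta_i(\tfrac{sT}n)-1\big)\,dg_i(s)+\int_0^tr_i\big(g(s)+\tfrac{\mathbf 1}T\big)\Big(\frac1{\theta_i(sT/n)}-\frac12\Big)ds\Big].$$
Suppose that
$$\limsup_{T\to\infty,\ g\to f}\Phi_T(g)<c. \tag{5}$$
Then for some open $O\ni f$ and all large $T$, the time-$tT$ ancestor of each particle counted by $N_T(O)$ has weight at least $e^{-cT}$. So there are at most $n^2e^{cT}$ such ancestors, and eventually none if $c<0$. It therefore suffices to obtain (5) either with $t=1$ and $c=b$, or with any $t$ and some $c<0$.

*Case 1: a coordinate of $f$, say $f_1$, vanishes at some positive time.* Take a continuity point $t>0$ of $f$ with $f_1(t)=0$, and take $\theta\equiv(4,2)$. Then
$$\Phi_T(g)=3g_1(t)+g_2(t)-\frac14\int_0^tr_1(g+\mathbf 1/T)\,ds .$$
If $f_2(t)=0$, the limsup in (5) is at most $-t/4$. If $f_2(t)>0$, the integrand tends to $\infty$ on an interval to the left of $t$, and the limsup is $-\infty$ by Fatou's lemma.

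*Case 2: $f(s)\in(0,\infty)^2$ for all $s>0$.* If $\mathcal K(f)\ge0$, take $t=1$ and $c=b$. Otherwise take $t$ and $c$ with $K_t(f)<c<0$. By (1), $K_{t'}(f)\le K_t(f)+3|f(t')-f(t)|$ for $t'>t$. By right-continuity, we may therefore assume that $t$ is $1$ or a continuity point of $f$. In both situations $K_t(f)<c$.

Let $\theta=(2,2)$ on some interval $[0,\delta]$, so that the rates do not appear there. On $[\delta,1]$, all $g$ close to $f$ take values in a fixed compact subset of $(0,\infty)^2$. By weak convergence and bounded convergence, $\Phi_T(g)$ tends to
$$\Phi(\theta)=\sum_i\Big[\int_0^t\Big((\theta_i-1)f_i'+r_i(f)\Big(\frac1{\theta_i}-\frac12\Big)\Big)ds+\int_0^t(\theta_i-1)\,d\hat f_i\Big].$$
It remains to find such a $\theta$ with $\Phi(\theta)<c$.

Put $\theta_i^*=0$ on a Lebesgue-null Borel set that carries $d\hat f_i$ and contains the points where $f_i$ is not differentiable. Put $\theta_i^*=\sqrt{r_i(f)/f_i'}$ elsewhere. For $k\ge2$, let $\theta_i^k$ equal $2$ on $[0,1/k]$ and $(\theta_i^*\vee\frac1k)\wedge k$ on $(1/k,1]$.

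At each $s>0$, the values $\theta_i^k(s)$ lie between $2$ and $\theta_i^*(s)$ and move monotonically to $\theta_i^*(s)$. So the $ds$-integrands are at most $f_i'$, and by (4) their sum decreases to $L(f,f')$ almost everywhere. The singular terms tend to $-|\hat f(t)|$. By monotone convergence $\Phi(\theta^k)\to K_t(f)$, so $\Phi(\theta^k)<c$ for some $k$.

Finally, approximate each $\theta_i^k$ in $L^1(ds+df_i)$ by continuous functions with values in $[1/k,k]$ that equal $2$ on $[0,1/(2k)]$. Since $r_i(f)$ is bounded on $[1/(2k),1]$, a close enough approximation $\theta$ has $\Phi(\theta)<c$. ∎

*Proof of the upper bound in Theorem 1.* The set
$$\mathcal C=\{f\in E^2:f_i(s)\le900s\text{ for all }i,s\}$$
is compact by Helly's selection theorem. Fix a real $b>\sup_F\mathcal K$, and cover $F\cap\mathcal C$ by finitely many sets $O_j$ from Lemma 4.

The closed set $F\setminus\bigcup_jO_j$ is disjoint from $\mathcal C$, so it is at positive distance from $\mathcal C$. By Lemma 2, every $Z_u^T$ is within $C/T$ of $\mathcal C$, as one sees by truncating each coordinate at $900s$. Hence, almost surely, $N_T(F)\le\sum_jN_T(O_j)$ for all large $T$. The limsup in the theorem is therefore at most $b$. Let $b\downarrow\sup_F\mathcal K$ along a sequence. ∎

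## 4. Reduction to regular paths

Call $g\in E^2$ *regular* if:

* $g$ is Lipschitz, and $g_1',g_2'$ are bounded below by a positive constant almost everywhere;
* $g(s)=s\mathbf 1/4$ on $[0,s_0]$ for some $s_0\in(0,1)$;
* $K_t(g)>0$ for all $t\in(0,1]$.

**Lemma 5.** *If $\mathcal K(f)\ge0$, there are regular paths $g_\delta$ such that $g_\delta\to f$ and $\liminf K_1(g_\delta)\ge K_1(f)$ as $\delta\downarrow0$.*

We will push $f$ in the direction $\mathbf 1$. This changes the rates, which may lower $K_t$. We make the push grow fast enough to pay for that loss.

*Proof.* **Step 1: change the clock.** By (1), $A(s)=\int_0^s\rho(f)$ is finite. Both coordinates of $f$ are positive on $(0,1]$. Indeed, if one of them vanished at $s>0$, finiteness of $A$ would force $f=0$ on $[0,s)$, and then $K_s(f)\le-s$.

Fill the jumps of $s\mapsto(A(s),f(s))$ with straight segments. Parametrise the resulting monotone curve as $(a(\sigma),z(\sigma))$, $\sigma\in[0,1]$, so that it waits at the origin on $[0,\frac12]$ and moves at constant speed on $[\frac12,1]$. Put $t(\sigma)=A^{-1}(a(\sigma))$.

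The functions $a$ and $z$ are Lipschitz, and so is $t$ because $\rho\ge1$. Coordinatewise we have $f(t-)\le z\le f(t)$, and $z(1)=f(1)$. For $\sigma>\frac12$ we have $t>0$, and so $z\in(0,\infty)^2$. A dot will denote $d/d\sigma$.

Let $p_i=r_i/\rho$ and
$$\Lambda(z,v,\alpha)=2\sum_i\sqrt{p_i(z)v_i\alpha}-\alpha-|v|,$$
so that $L(z,v)=\Lambda(z,v,\rho(z))$. Wherever $\dot z$ exists and $\dot t>0$, the graph of $f$ has a non-vertical tangent, so $z=f(t)$ and $\dot z=f'(t)\dot t$. The substitution $s=t(\sigma)$ therefore gives $\dot a=\rho(z)\dot t$ almost everywhere, and
$$\int_0^\sigma\Lambda(z,\dot z,\dot a)=2\sum_i\int_0^{t(\sigma)}\!\sqrt{r_i(f)f_i'}\,ds-A(t(\sigma))-|z(\sigma)|\ \ge\ K_{t(\sigma)}(f)\ \ge\ 0. \tag{6}$$

**Step 2: perturb.** Define
$$h(\sigma)=\sqrt{\delta^2\sigma^2+4\delta\min(z_1(\sigma),z_2(\sigma))},\qquad z^*=z+h\mathbf 1. \tag{7}$$
Define $a^*$ by $a^*=4h$ on $[0,\frac12]$ and $\dot a^*=\dot a+2\dot h$ on $[\frac12,1]$. For fixed $\delta$, the function $h$ is Lipschitz and $\dot h$ is bounded below by a positive constant.

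On $[0,\frac12]$ we have $z^*=\delta\sigma\mathbf 1$, $a^*=4\delta\sigma$ and $\Lambda(z^*,\dot z^*,\dot a^*)=2\delta$. We claim that
$$\Lambda(z^*,\dot z^*,\dot a^*)\ge\Lambda(z,\dot z,\dot a)\qquad\text{almost everywhere on }[\tfrac12,1]. \tag{8}$$

Fix $\sigma>\frac12$ at which $a$, $z$ and $\min(z_1,z_2)$ are differentiable. Write $z=(x,y)$ and, by symmetry, assume $x\le y$ at $\sigma$. The minimum then has derivative $\dot x$ at $\sigma$. Put
$$q=\frac xy\ \le\ q^*=\frac{x+h}{y+h}\ \le\ 1 .$$
Then $p(z)=(2-q,q)$ and $p(z^*)=(2-q^*,q^*)$.

From (7), $h\dot h\ge2\delta\dot x$ and $h^2\le\delta h+4\delta x$. Hence $h\dot x\le(2x+h/2)\dot h$, and
$$(q^*-q)\dot x=\frac{(y-x)\,h\dot x}{y(y+h)}\le\frac{(y-x)(2x+h/2)}{y(y+h)}\,\dot h\le\Big(2q^*(1-q^*)+\frac{q^*}2\Big)\dot h\le\big(2\sqrt{2q^*}-2q^*\big)\dot h .$$
The last inequality says that $\sqrt{q^*}\,(\frac94-q^*)\le\sqrt2$. This holds because the maximum of the left side is $3\sqrt3/4$. It follows that
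$$\begin{aligned}
(2-q^*)(\dot x+\dot h)&\ge(2-q)\dot x+\big(\sqrt2-\sqrt{q^*}\big)^2\dot h,\\
q^*(\dot y+\dot h)&\ge q\dot y+q^*\dot h .
\end{aligned}$$
Multiply each line by $\dot a^*=\dot a+2\dot h$, take square roots, and use the Cauchy–Schwarz inequality $\sqrt{(\alpha+\beta)(\alpha'+\beta')}\ge\sqrt{\alpha\alpha'}+\sqrt{\beta\beta'}$. Adding the two results gives
$$2\sum_i\sqrt{p_i(z^*)\dot z_i^*\dot a^*}\ \ge\ 2\sum_i\sqrt{p_i(z)\dot z_i\dot a}+4\dot h .$$
Since $\dot a^*+|\dot z^*|=\dot a+|\dot z|+4\dot h$, this proves (8).

**Step 3: return to real time.** Let $t^*(\sigma)=\int_0^\sigma\dot a^*/\rho(z^*)$ and $\lambda=t^*(1)$. Define $g_\delta$ by
$$g_\delta\big(t^*(\sigma)/\lambda\big)=z^*(\sigma)/\lambda .$$
For fixed $\delta$, the function $\rho(z^*)$ is bounded, so $\dot t^*,\dot z_1^*,\dot z_2^*$ all lie between positive constants. On $[0,\frac12]$ we have $z^*=t^*\mathbf 1/4$. By homogeneity,
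$$K_{t^*(\sigma)/\lambda}(g_\delta)=\frac1\lambda\int_0^\sigma\Lambda(z^*,\dot z^*,\dot a^*).$$
This equals $2\delta\sigma/\lambda$ for $\sigma\le\frac12$. By (6) and (8), it is at least $(\delta+K_{t(\sigma)}(f))/\lambda>0$ for $\sigma\ge\frac12$. Thus $g_\delta$ is regular and $K_1(g_\delta)\ge K_1(f)/\lambda$.

As $\delta\downarrow0$, we have $z^*\to z$ uniformly. By bounded convergence,
$$\sup_\sigma|t^*-t|\le\int_{1/2}^1\Big|\frac1{\rho(z^*)}-\frac1{\rho(z)}\Big|\,\dot a\,d\sigma+4h(1)\to0 .$$
So $\lambda\to1$, and the parametrised graph $(t^*,z^*)/\lambda$ of $g_\delta$ converges uniformly to $(t,z)$. Since $f(t-)\le z\le f(t)$ and $z(1)=f(1)$, this gives $d(g_\delta,f)\to0$. ∎

## 5. The lower bound

By Lemma 5, it suffices to show that for each regular $g\in G$,
$$\liminf_{T\to\infty}\frac1T\log N_T(G)\ge K_1(g)\quad\text{almost surely.} \tag{9}$$
Fix such a $g$, and a Borel version of $g'$ whose coordinates lie between positive constants. Write $K_s=K_s(g)$, and note that $K_{s_0}=s_0/2$. For given $T$, say that a particle $u$ is *$\varepsilon$-close on $I$* if $|Z_u(sT)/T-g(s)|\le\varepsilon$ for all $s\in I$.

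**Lemma 6 (the start).** *Let $\varepsilon>0$. Almost surely, for all large $T$, at least $\frac12e^{T(K_{s_0}-\varepsilon)}$ particles of $\mathcal N_{s_0T}$ are $\varepsilon$-close on $[0,s_0]$.*

*Proof.* Choose an independent uniform point of the square, and let $\xi(t)$ be the position of the fragment containing it. Each fragment is chosen with probability equal to its area. By (3), $\xi$ has law $\mathbb Q^\theta$ with $\theta\equiv(2,2)$.

A process with this law can be constructed as
$$\xi_i(t)=\Pi_i(A_i(t)),\qquad A_i(t)=\int_0^t\bar r_i(\xi(s))\,ds\ \ge\ t,$$
where $\Pi_1,\Pi_2$ are independent compound Poisson processes with Lévy measure $e^{-2a}da$. By the strong law of large numbers, $\xi_i(t)\sim A_i(t)/4$.

So at times when $A_1\ge A_2$ we have $(\xi_2+1)/(\xi_1+1)\le1+o(1)$, and hence $\bar r_1(\xi)=1+o(1)$. The same holds with the indices exchanged. Thus $\max(A_1,A_2)$ has derivative $1+o(1)$ almost everywhere. Therefore $A_i(t)\sim t$, and $\xi(t)/t\to\mathbf 1/4$ almost surely. In particular,
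$$\sup_{s\le s_0}|\xi(sT)/T-g(s)|\to0\quad\text{almost surely.}$$

By Fubini's theorem, for almost every realisation of the fragmentation this convergence holds for almost every point of the square. So the total area of the $\varepsilon$-close particles of $\mathcal N_{s_0T}$ tends to $1$ almost surely. Each of them has area at most $e^{-T(s_0/2-\varepsilon)}$. ∎

**Lemma 7 (one block).** *Let $s_0\le a<b\le1$ and $\eta>0$. For every sufficiently small $\varepsilon>0$, the following holds for all large $T$. Start a particle at time $aT$ from any $z$ with $|z/T-g(a)|\le\varepsilon$. Then the expected number of its descendants in $\mathcal N_{bT}$ that are $2\varepsilon$-close on $[a,b]$ is at least $2e^{T(K_b-K_a-\eta)}$.*

*Proof.* Apply Lemma 3 on $[aT,bT]$ with
$$v(t)=g'(t/T),\qquad\theta_i(t,w)=\sqrt{\bar r_i(w)/v_i(t)} .$$
Under $\mathbb Q^\theta$, the drift of $\xi_i$ is $\bar r_i/\theta_i^2=v_i$.

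Let $\tau$ be the first time in $[aT,bT]$ at which $|\xi(t)-Tg(t/T)|\ge2\varepsilon T$, with $\tau=\infty$ if there is none. For small $\varepsilon$, the point $(\xi+\mathbf 1)/T$ stays in a fixed compact subset of $(0,\infty)^2$ before $\tau\wedge bT$. So $\bar r_i$, $\theta_i$ and $1/\theta_i$ are bounded there uniformly in $T$, and the process stopped at $\tau\wedge bT$ does not explode. Consider
$$M_i(t)=\xi_i(t)-z_i-\int_{aT}^tv_i\,ds\quad(i=1,2),\qquad M_0(t)=\sum_{i=1}^2\int_{aT}^t(\theta_i-1)\,dM_i .$$
Stopped at $\tau\wedge bT$, these are martingales with variance $O(T)$, because the jump intensities have bounded second moments $2\bar r_i/\theta_i^3$. By Doob's inequality, with probability $1-O(T^{-1/3})$ all three stay within $T^{2/3}$ of $0$.

On this event $|\xi(t)-Tg(t/T)|\le\varepsilon T+2T^{2/3}$ up to and including time $\tau\wedge bT$. So $\tau=\infty$ for large $T$. Moreover, by (4), the functional $H$ taken over $[aT,bT]$ satisfies
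$$H(\xi)=M_0(bT)+T\int_a^bL\Big(\frac{\xi(sT)+\mathbf 1}T,\,g'(s)\Big)ds\ \ge\ T(K_b-K_a-\eta/2).$$
The inequality holds for small $\varepsilon$ and large $T$, since $L$ is uniformly continuous on compact subsets of $(0,\infty)^2\times[0,\infty)^2$.

By (3), the expected number in question is at least the $\mathbb Q^\theta$-expectation of $e^{H(\xi)}$ on this event. This is at least $\frac12e^{T(K_b-K_a-\eta/2)}$, which suffices for large $T$. All the bounds are uniform in $z$. ∎

*Proof of (9).* Let $c=\min_{s\in[s_0,1]}K_s>0$. Make the following choices in order:

* times $s_0<s_1<\dots<s_m=1$ with $|g(s_{j+1})-g(s_j)|\le c/4$;
* $\eta>0$ with $(m+1)\eta\le c/4$;
* $0<\varepsilon<\min(\eta,c/8)$, so small that $G$ contains every path within uniform distance $2\varepsilon$ of $g$, and that Lemma 7 applies on each $[s_j,s_{j+1}]$ with $\varepsilon_j=2^{j-m}\varepsilon$.

Let $\mathcal S_j$ be the set of particles in $\mathcal N_{s_jT}$ that are $\varepsilon_j$-close on $[0,s_j]$. Put
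$$n_j=e^{T(K_{s_j}-(j+1)\eta)}\ \ge\ e^{3cT/4}.$$
By Lemma 6, almost surely $\#\mathcal S_0\ge n_0$ for all large $T$.

Condition on the process up to time $s_jT$, and suppose that $\#\mathcal S_j\ge n_j$. For $u\in\mathcal S_j$, let $D_u$ be the number of its descendants in $\mathcal S_{j+1}$. The $D_u$ are independent, and their sum $D$ is at most $\#\mathcal S_{j+1}$.

By Lemma 7, $\mathbb ED\ge2n_{j+1}$. By the area bound (2), $D_u\le e^{T(c/4+2\varepsilon)}\le e^{cT/2}$, so $\operatorname{Var}D\le e^{cT/2}\,\mathbb ED$. Chebyshev's inequality gives
$$\mathbb P(D<n_{j+1})\le\frac{4e^{cT/2}}{\mathbb ED}\le2e^{-cT/4}.$$
By Borel–Cantelli and induction on $j$, almost surely $\#\mathcal S_m\ge n_m$ for all large integers $T$.

For real $T$, apply this conclusion at $n=\lceil T\rceil$. It gives at least $e^{n(K_1-(m+1)\eta)}$ particles of $\mathcal N_n$ with $|Z_u(t)-ng(t/n)|\le\varepsilon n$ for all $t\le n$. Since $g$ is Lipschitz, each of them moves by at most $2\varepsilon n+O(1)$ during $[T,n]$. By (2), they have at least
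$$e^{n(K_1-(m+1)\eta-2\varepsilon)-O(1)}$$
distinct ancestors in $\mathcal N_T$. The $T$-rescaled paths of these ancestors are within uniform distance $\varepsilon+O(1/T)$ of $g$, so they lie in $G$ for large $T$.

Letting $\eta$ and $\varepsilon$ tend to $0$ along a sequence proves (9). This completes the proof of Theorem 1. ∎

## 6. Critical paths

This section is not needed for Theorem 1. It justifies the comparison with [CR] made in the introduction.

**Corollary 8.** *For every open $G\subset E^2$, we have $\sup_GK_{\rm CR}=\sup_G\mathcal K\ne0$.*

*Proof.* If $\mathcal K=-\infty$ on $G$, both suprema are $-\infty$. Otherwise apply Lemma 5. A regular path $g$ is not critical, so $K_{\rm CR}(g)=\mathcal K(g)>0$. ∎

The next result shows that no positive value of $\mathcal K$ can be lowered without breaking the upper bound.

**Proposition 9.** *If $\mathcal K(f)>0$, there is a closed set $F\ni f$ such that $\mathcal K=-\infty$ on $F\setminus\{f\}$ and*
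$$\limsup_{T\to\infty}\frac1T\log N_T(F)=\mathcal K(f)\quad\text{almost surely.}$$

*Proof.* Let $B_k$ be the open ball of radius $1/k$ about $f$. By Theorem 1, we can choose deterministic $T_k\ge k$ such that
$$\mathbb P\big(N_{T_k}(B_k)<e^{(\mathcal K(f)-1/k)T_k}\big)\le2^{-k}.$$
Put
$$F_k=\{g\in E^2:\ d(g,f)\le1/k,\ g=0\text{ on }[0,2^{-k}/T_k)\},\qquad F=\{f\}\cup\bigcup_kF_k .$$
Each $F_k$ is closed and lies within $1/k$ of $f$, so $F$ is closed. Every $g\in F_k$ has $K_t(g)=-t$ for small $t$, so $\mathcal K(g)=-\infty$.

Almost surely, the first split occurs after time $2^{-k}$ for all large $k$, and then $N_{T_k}(F)\ge N_{T_k}(B_k)$. By Borel–Cantelli, the limsup is at least $\mathcal K(f)$. Theorem 1 gives the reverse inequality. ∎

**A counterexample to the upper bound with $K_{\rm CR}$.** On the diagonal,
$$L(x\mathbf 1,v\mathbf 1)=1-2(1-\sqrt v)^2.$$
Let $f$ move along the diagonal with $v=(1+1/\sqrt2)^2$ on $[0,\frac12]$ and $v=1$ on $[\frac12,1]$. Then $K_t(f)=(t-\frac12)^+$, so $K_{\rm CR}(f)=0$ and $\mathcal K(f)=\frac12$.

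Take $F$ from Proposition 9 and add the single path $s\mapsto s\mathbf 1/9$, for which $K_{\rm CR}=\frac19$. The resulting closed set has $\sup K_{\rm CR}=\frac19\neq0$, but its upper growth rate is almost surely $\frac12$.

The step that fails is the assertion in [CR, §2.3] that $\sup_FK_{\rm CR}=\sup_FK_1$ whenever the left side is positive. The two conclusions that their argument reaches without this step are the bound by $\sup_FK_1$, and eventual extinction when $\sup_FK_{\rm CR}=-\infty$. Both are contained in Theorem 1.
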